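\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the spectral Moore bound\\ for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen, Nozaki and Vermette used linear programming to bound the order of a connected regular graph in terms of its valency and second largest eigenvalue, and they characterized the graphs attaining their bound. In this paper, we obtain both the bound and the characterization by evaluating one quadratic form at one vector.
\end{abstract}

\section{Introduction}

Let $G$ be a connected $k$-regular graph of order $n$ with adjacency matrix $A$, and let $\lambda_2(G)$ be the second largest eigenvalue of $A$. We write $\one$ and $J$ for the all-ones vector and matrix. Background on graph spectra and distance-regular graphs can be found in \cite{BCN,BH}.

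Let $v(k,\lambda)$ be the largest order of such a graph with $\lambda_2(G)\leq\lambda$. For $k\geq3$, this number is finite when $\lambda<2\sqrt{k-1}$ by the Alon--Boppana theorem \cite{A}, and infinite otherwise by the work of Marcus, Spielman and Srivastava \cite{MSS}. Cioab\u{a}, Koolen, Nozaki and Vermette \cite[Theorem 2.3]{CKNV} proved a general upper bound on $v(k,\lambda)$, now called a spectral Moore bound, and showed that it is attained only by certain distance-regular graphs.

Their proof applies the linear programming bound of Nozaki \cite{N} to a carefully chosen polynomial. To show that this polynomial is admissible, they use two families of orthogonal polynomials, the interlacing of their zeros, a positivity result of Cohn and Kumar \cite{CK}, and the nonnegativity of linearization coefficients. For the case of equality, they invoke a criterion for distance-regularity in terms of the girth and the number of eigenvalues. The same argument is outlined in the survey \cite{C}, and it was adapted to bipartite graphs in \cite{CKN} and to hypergraphs in \cite{CKMNO}. The recent papers \cite{CGNX,G} quote the theorem from \cite{CKNV}, and we are not aware of a different proof.

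Test vectors have a longer history in this area. Friedman \cite{F} and Nilli \cite{Ni} placed decreasing functions of the distance on balls that are far apart, and so bounded $\lambda_2(G)$ from below in terms of the diameter. Exoo, Kolokolnikov, Janssen and Salamon \cite{EKJS} refined this method and studied its extremal graphs. Friedman and Tillich \cite{FT} and Navon and Samorodnitsky \cite{NS} used a nonnegative function on a single ball to recover a linear programming bound for codes.

In this paper, we prove the theorem of \cite{CKNV} in full, using only the Perron--Frobenius theorem and the spectral theorem. We borrow the decreasing function of the distance from \cite{F,Ni} and the use of a single ball from \cite{FT,NS}. The difference is that our function comes from an inhomogeneous equation $Tx=\lambda x+\one$ rather than from an eigenvalue equation on the ball. This gives a lower bound for the quadratic form that is linear in the test vector, and the exact bound follows at once. The proof is in Section~\ref{test}. In Section~\ref{final}, we compare it with the original proof and note that it also covers irregular graphs.

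\section{Test vector method}\label{test}

Fix integers $k,t\geq2$ and a real number $c>0$, and put $d=t-1$. The matrix $T=T(k,t,c)$ of \cite{CKNV} is the tridiagonal matrix, indexed by $0,\ldots,d$, whose rows sum to $k$ and whose entries $b_i=T_{i,i+1}$ and $c_i=T_{i,i-1}$ are
\[
(b_0,\ldots,b_{d-1})=(k,k-1,\ldots,k-1),\qquad (c_1,\ldots,c_d)=(1,\ldots,1,c).
\]
We set $c_0=b_d=0$. Define $k_0,\ldots,k_d$ by $k_0=1$ and $k_ib_i=k_{i+1}c_{i+1}$. Their sum is
\[
M=M(k,t,c)=1+\sum_{i=0}^{t-3}k(k-1)^i+\frac{k(k-1)^{t-2}}{c}.
\]
The matrix $\operatorname{diag}(k_0,\ldots,k_d)\,T$ is symmetric. Hence $T$ has real eigenvalues, and $(k_0,\ldots,k_d)$ is a left eigenvector of $T$ for the eigenvalue $k$.

The following lemma supplies the values of the test vector. The matrix $S$ in its proof is standard (see \cite[Section 4.1B]{BCN}).

\begin{lemma}\label{vector}
If $\lambda$ is the second largest eigenvalue of $T$, then $\lambda<k$, and there is a vector $x$ with $x_0>x_1>\cdots>x_d=0$ such that
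\begin{equation}\label{eq:x}
Tx=\lambda x+\one\qquad\text{and}\qquad (k-\lambda)\sum_{i=0}^{d}k_ix_i=M.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\mathbb{R}^{d+1}$, let $y=Dx\in\mathbb{R}^d$ be the vector of differences $y_i=x_i-x_{i+1}$. Then $(Tx)_i=kx_i+c_iy_{i-1}-b_iy_i$, so
\[
(DTx)_i=c_iy_{i-1}+(k-b_i-c_{i+1})y_i+b_{i+1}y_{i+1}\qquad(0\leq i<d).
\]
Thus $DT=SD$, where $S$ is a tridiagonal matrix with positive lower and upper diagonals. Since $D$ is onto with kernel spanned by $\one$, and $T\one=k\one$, the spectrum of $T$ consists of $k$ together with the spectrum of $S$.

Adding a large multiple of $I$ makes $S$ nonnegative and irreducible. By the Perron--Frobenius theorem, the largest eigenvalue $\theta$ of $S$ therefore has a positive eigenvector $y$. Let $x$ satisfy $Dx=y$ and $x_d=0$, so that $x$ is strictly decreasing. As $D(Tx-\theta x)=Sy-\theta y=0$, the vector $Tx-\theta x$ is constant. Its last entry is $cx_{d-1}>0$, so we can scale $x$ to get $Tx=\theta x+\one$. Multiplying on the left by $(k_0,\ldots,k_d)$ gives $(k-\theta)\sum_ik_ix_i=M$. In particular $\theta<k$, and hence $\theta=\lambda$.
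\end{proof}

We can now prove the main theorem. Taking $G$ to have $v(k,\lambda)$ vertices gives the statement exactly as it appears in \cite[Theorem 2.3]{CKNV}.

\begin{theorem}[Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV}]\label{bound}
Let $\lambda$ be the second largest eigenvalue of $T(k,t,c)$. Every connected $k$-regular graph $G$ of order $n$ with $\lambda_2(G)\leq\lambda$ satisfies
\[
n\leq M(k,t,c).
\]
Equality holds if and only if $G$ is distance-regular and its distance partition has quotient matrix $T(k,t,c)$.
\end{theorem}

\begin{proof}
Fix a vertex $u$, and let $\Gamma_i$ be the set of vertices at distance $i$ from $u$. With $x$ as in Lemma~\ref{vector}, define a vector $f$ by $f(w)=x_i$ for $w\in\Gamma_i$ with $i\leq d$, and $f(w)=0$ for all other vertices. Let $s=\sum_wf(w)>0$. We claim that
\begin{equation}\label{eq:chain}
s\;\leq\;f^{\top}(A-\lambda I)f\;\leq\;\frac{(k-\lambda)s^2}{n}\;\leq\;\frac{Ms}{n},
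\end{equation}
which gives $n\leq M$.

A vertex $w\in\Gamma_i$ with $0<i<d$ has a neighbor in $\Gamma_{i-1}$. Since $x$ is decreasing, $f$ is at least $x_{i+1}$ on each of the other $k-1$ neighbors. Hence
\begin{equation}\label{eq:local}
(Af)(w)\geq x_{i-1}+(k-1)x_{i+1}=(Tx)_i=\lambda f(w)+1.
\end{equation}
Likewise $(Af)(u)=kx_1=\lambda f(u)+1$. Thus $Af-\lambda f\geq1$ wherever $f$ is nonzero, and the first inequality in \eqref{eq:chain} follows because $f\geq0$. The second inequality holds because the matrix
\[
P=\lambda I-A+\frac{k-\lambda}{n}J
\]
is positive semidefinite: it annihilates $\one$ and agrees with $\lambda I-A$ on $\one^{\perp}$. The third follows from \eqref{eq:x}, since $|\Gamma_i|\leq k_i$ for $i<d$ and so $s\leq\sum_ik_ix_i$.

Suppose that $n=M$, so that \eqref{eq:chain} consists of three equalities. The first forces equality in \eqref{eq:local}. As $x$ is strictly decreasing, each vertex of $\Gamma_i$ with $0<i<d$ has one neighbor in $\Gamma_{i-1}$ and $k-1$ neighbors in $\Gamma_{i+1}$. The second gives $f^{\top}Pf=0$, hence $Pf=0$. Together with the third, this says that
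\[
Af-\lambda f=\frac{(k-\lambda)s}{n}\one=\one.
\]
Let $w$ be a vertex at distance at least $d$ from $u$, with $m$ neighbors in $\Gamma_{d-1}$. At $w$, the last equation reads $mx_{d-1}=1$, while the last row of $Tx=\lambda x+\one$ reads $cx_{d-1}=1$. So $m=c>0$. Therefore no vertex is farther than $d$ from $u$, and each vertex of $\Gamma_d$ has $c$ neighbors in $\Gamma_{d-1}$ and $k-c$ in $\Gamma_d$. Since $u$ was arbitrary, $G$ is distance-regular with quotient matrix $T$.

Conversely, if $G$ is distance-regular with quotient matrix $T$, then counting edges gives $|\Gamma_i|b_i=|\Gamma_{i+1}|c_{i+1}$. Hence $|\Gamma_i|=k_i$ for all $i$, and $n=M$.
\end{proof}

\begin{remark}
The distinct eigenvalues of a distance-regular graph are the eigenvalues of its quotient matrix \cite[Section 4.1B]{BCN}. So $v(k,\lambda)=M(k,t,c)$ whenever a distance-regular graph with quotient matrix $T(k,t,c)$ exists. For example, $(k,t,c)=(4,4,2)$ gives $\lambda=2$ and $x=(\frac72,2,\frac12,0)$. The bound is $2\,(\frac72+4\cdot2+12\cdot\frac12)=35$, the order of the Odd graph $O_4$.
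\end{remark}

\section{Final Remarks}\label{final}

The vector $x$ is implicit in \cite{CKNV}. Let $F_i$ be the polynomials used there, so that $F_0=1$, $F_1=z$, $F_2=z^2-k$ and $F_i=zF_{i-1}-(k-1)F_{i-2}$ for $i\geq3$. Comparing coefficients shows that $Tx=\lambda x+\one$ amounts to
\[
(z-\lambda)\sum_{i<d}x_iF_i(z)=\sum_{i<d}F_i(z)+\frac{F_d(z)}{c}.
\]
The numbers $cx_i$ are thus the coefficients of the auxiliary polynomial $g$ in the original proof, and the result of Cohn and Kumar is used there to show, in effect, that they decrease. That proof goes on to expand a product of two polynomials in the basis $(F_i)$ and to apply the linear programming bound. Placing the $x_i$ directly on the vertices replaces these steps by \eqref{eq:local}, and it allows the intersection numbers to be read off in the case of equality.

The argument makes little use of regularity. Recall that the algebraic connectivity of a graph is the second smallest eigenvalue of its Laplacian matrix $L$. For a $k$-regular graph $G$ it equals $k-\lambda_2(G)$.

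\begin{proposition}\label{irregular}
The conclusions of Theorem~\ref{bound} hold for every connected graph $G$ of order $n\geq2$ with maximum degree at most $k$ and algebraic connectivity at least $k-\lambda$.
\end{proposition}

\begin{proof}
Repeat the proof of \eqref{eq:chain} with $A=kI-L$. This is the adjacency matrix of $G$ with $k-\deg(w)$ loops added at each vertex $w$, each loop counted once. We still have $|\Gamma_i|\leq k_i$ for $i<d$, and $P$ is still positive semidefinite. A loop at $w\in\Gamma_i$ with $i<d$ contributes $x_i>x_{i+1}$ to $(Af)(w)$. So \eqref{eq:local} still holds, and $(Af)(u)\geq kx_1$ with equality only if $\deg(u)=k$. Hence $n\leq M$. If $n=M$, then $\deg(u)=k$ for every choice of $u$, and Theorem~\ref{bound} applies. The converse is unchanged.
\end{proof}

The bound of \cite{CKN} improves on Theorem~\ref{bound} for bipartite regular graphs, which suggests the following question.

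\begin{problem}
Does the bound of \cite{CKN} extend, in the manner of Proposition~\ref{irregular}, to bipartite graphs of maximum degree at most $k$?
\end{problem}

\end{document}
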